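\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{dfn}{\par\medskip\refstepcounter{thm}
\noindent{\bf Definition \thethm\ }}{\par\medskip}
\newenvironment{proof}{\par\medskip\noindent{\it Proof.\ }}
{\hfill$\square$\par\medskip}
\begin{document}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\osc{\mathop{\rm osc}\nolimits}
\def\vol{\mathop{\rm vol}\nolimits}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\d{{\rm d}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\cD{{\cal D}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\cX{{\cal X}}
\def\cY{{\cal Y}}
\def\Si{\Sigma}
\def\Up{\Upsilon}
\def\hook{\mathbin{\lrcorner}}
\def\nm#1{\Vert #1\Vert}

\title{A short proof of Joyce's desingularization theorems\\
for special Lagrangian submanifolds\\
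with isolated conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{s1}

{\it Special Lagrangian $m$-folds (SL\/ $m$-folds)} in an almost
Calabi--Yau $m$-fold $(M,J,\omega,\Omega)$ are the real
$m$-dimensional submanifolds on which both $\omega$ and $\Im\Omega$
vanish. Let $X$ be a compact SL $m$-fold, $m>2$, whose singular points
$x_1,\ldots,x_n$ are modelled on SL cones $C_1,\ldots,C_n$ in $\C^m$,
and let $L_i$ be a nonsingular SL $m$-fold in $\C^m$ asymptotic to
$C_i$. One can try to smooth $X$ by replacing a neighbourhood of each
$x_i$ with a small copy $tL_i$ of $L_i$.

Joyce \cite{J3,J4} found cohomological conditions under which this
succeeds, either in $M$ or in a nearby member
$(M,J^s,\omega^s,\Omega^s)$ of a family. The main results of \cite{J4}
are three existence theorems, \cite[Th.s 6.12, 7.14 \& 8.9]{J4}, of
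which the first and last assume $m<6$. This paper gives a short proof
of a single statement, Theorem \ref{main}, which contains all three and
holds for every $m>2$. From Joyce's papers we take only definitions.
The analysis we quote consists of interior elliptic estimates, the
Harnack and Poincar\'e inequalities, and Hodge theory on one fixed
compact manifold.

The method is as follows. We join $tL_i$ to $X$ with a cut-off
function, making no attempt to keep the resulting manifold $N$
Lagrangian. We then deform $N$ using a 1-form $\alpha$, and solve both
special Lagrangian equations together. By the homotopy formula they
take the form
\[
\d\alpha=\d a,\qquad \d{*\alpha}=\d b,
\]
where each of $a,b$ is an error term plus a term quadratic in $\alpha$.
The two cohomological conditions enter only once, and in the same way:
they provide small primitives for $\omega^s\vert_N$ and
$\Im\Omega^s\vert_N$.

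We estimate $\alpha$ in terms of the {\it primitives} $a,b$. The linear
problem is then to split a 1-form into a closed and a coclosed part. In
$L^2$ an orthogonal projection does this with norm one, however small
the eigenvalues of the Laplacian on $N$ may be. The central point of
the paper, Proposition \ref{split}, is that {\it two} successive
projections do it with a uniform bound for 1-forms of size
$\rho^{\delta-1}$. Here $\rho$ is roughly the distance to the $x_i$,
and $\delta$ is {\it positive}. With this weight we can tolerate any
error of size $o(t^{2-\delta})$ away from the $x_i$, so the errors of
size $t^2+|s|$ left by our crude gluing need no preliminary correction.

In this way we dispense with the following ingredients of
\cite{J3,J4}: the Lagrangian Neighbourhood Theorems for $C_i$, $X$,
$L_i$, $N$ and for families; Fredholm and Hodge theory on manifolds
with conical ends; the refined asymptotics of $L_i$; the corrected
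approximate solutions; the uniform Sobolev inequality; the approximate
kernel of the Laplacian; and the existence theorem
\cite[Th.~5.3]{J3}.

Sections \ref{s2} and \ref{s3} fix definitions. Section \ref{s4}
constructs $N$ and solves the linear problem. Section \ref{s5}
estimates the errors, proves the main theorem, and deduces the theorems
of \cite{J4}. All submanifolds are embedded.

The closest earlier work besides \cite{J4} is that of Imagi \cite{Im},
who first removed the hypothesis $m<6$, and replaced the two hypotheses
on $[\Im\Omega^s]$ and $Z(L_i)$ in \cite[Th.~8.9]{J4} by one balancing
condition. He starts from Joyce's Lagrangian approximate solutions and
perturbs them by the weighted method of Pacini \cite{Pa}. If
$X\setminus\{x_1,\ldots,x_n\}$ is disconnected he perturbs a second
time using \cite[Th.~5.3]{J3}. His theorem requires $|s|<t^\vartheta$
with $\vartheta>2$, and so leaves out the case $\varpi\ne0$ of
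\cite[Th.~8.9]{J4}, in which $t^2=O(|s|)$. We obtain $\vartheta<2$, as
Joyce does. For $m\ge6$ this appears to be new. Connected sums of SL
$m$-folds were constructed by Butscher \cite{Bu}, Y.-I. Lee \cite{YL}
and D. Lee \cite{DL}.

Several of our devices are borrowed. Treating $(\omega,\Im\Omega)$ as a
map into exact forms is due to McLean \cite{Mc}, and Lotay \cite{Lo}
desingularizes coassociative 4-folds in a similar first order setting.
An $L^2$ estimate for an equation in divergence form, needing no
eigenvalue bound, occurs in Joyce's construction of $G_2$-manifolds
\cite[\S 11.6]{JB}. Lemma \ref{decay} adapts the classical derivation
of H\"older continuity from the Harnack inequality \cite{Mo}, and the
iteration in Proposition \ref{split} is that of Morrey and Campanato
\cite[Ch.~III]{Gi}.

\section{Special Lagrangian geometry}
\label{s2}

We follow the conventions of \cite[\S 2]{J4}, and always assume $m>2$.

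\begin{dfn}
An {\it almost Calabi--Yau $m$-fold\/} $(M,J,\omega,\Omega)$ is a
compact K\"ahler manifold of complex dimension $m$, with metric $g$ and
K\"ahler form $\omega=g(J\cdot,\cdot)$, together with a nowhere zero
holomorphic $(m,0)$-form $\Omega$. Define $\psi:M\to(0,\infty)$ by
\[
\psi^{2m}\omega^m/m!=(-1)^{m(m-1)/2}(i/2)^m\Omega\wedge\bar\Omega.
\]
An {\it SL\/ $m$-fold\/} is a real $m$-dimensional submanifold on which
$\omega$ and $\Im\Omega$ vanish. We use the same term in $\C^m$, with
its Euclidean metric $g'$, K\"ahler form $\omega'$, and
$\Omega'=\d z_1\wedge\cdots\wedge\d z_m$.
\end{dfn}

On an SL $m$-fold the form $\Re\Omega$ has length $\psi^m$, and we use
it to fix the orientation. SL $m$-folds are calibrated for the metric
$\psi^2g$, and so are minimal for it \cite{HL}.

\begin{dfn}
A {\it smooth family of deformations} of $(M,J,\omega,\Omega)$ is a
family of almost Calabi--Yau structures $(J^s,\omega^s,\Omega^s)$ on
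$M$, with metrics $g^s$, which depends smoothly on $s$ in an open
neighbourhood $\F$ of $0$ in $\R^d$ and equals $(J,\omega,\Omega)$ at
$s=0$. We allow $d=0$. To treat the two equations together we let $k$
stand for either $2$ or $m$, and write
\[
\theta^s_2=\omega^s,\qquad \theta^s_m=\Im\Omega^s,\qquad
\theta'_2=\omega',\qquad \theta'_m=\Im\Omega'.
\]
\end{dfn}

\section{Conical singularities and Asymptotically\\ Conical SL $m$-folds}
\label{s3}

\subsection{Definitions and regularity}

The next definition combines \cite[Def.s 3.4 \& 4.1]{J4}. We omit a
spectral condition on the rate $\mu$ which we shall not need.

\begin{dfn}
\label{cs}
Let $C_1,\ldots,C_n$ be closed SL cones in $\C^m$, nonsingular except
at $0$. Put $\Si_i=C_i\cap{\cal S}^{2m-1}$, and let $\Si$ be the
disjoint union of the $\Si_i$. We identify $C_i\setminus\{0\}$ with
$\Si_i\times(0,\infty)$ by $(\sigma,r)\mapsto r\sigma$. In this section
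$\nabla$ and $|\,.\,|$ refer to the cone metric.

Let $X\subset M$ be compact, and suppose
$X'=X\setminus\{x_1,\ldots,x_n\}$ is an SL $m$-fold. Choose disjoint
charts $\Up_i:U\to M$, where $U$ is a ball about $0$ in $\C^m$, with
$\Up_i(0)=x_i$, $\Up_i^*\omega=\omega'$ and
$\Up_i^*\Omega\vert_0=\psi(x_i)^m\Omega'$. Then $X$ has {\it conical
singularities} at the $x_i$ with cones $C_i$ if, for some
$\mu\in(2,3)$, a punctured neighbourhood of each $x_i$ in $X$ is
parametrized by a diffeomorphism $\Up_i\circ\phi_i$ defined on
$\Si_i\times(0,R')$, with
\[
|\nabla^j(\phi_i-r\sigma)|=O(r^{\mu-1-j})
\quad\text{as $r\to0$, for $j=0,1$.}
\]

A closed nonsingular SL $m$-fold $L_i\subset\C^m$ is {\it
Asymptotically Conical\/} with cone $C_i$ and rate $\lambda_i$ if the
complement of a compact subset of $L_i$ is parametrized by a
diffeomorphism $\varphi_i$ defined on $\Si_i\times(T',\infty)$, with
\[
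|\nabla^j(\varphi_i-r\sigma)|=O(r^{\lambda_i-1-j})
\quad\text{as $r\to\infty$, for $j=0,1$.}
\]
\end{dfn}

For the rest of the paper we fix such $X$ and $L_i$, with
$\lambda_i\le0$, and a smooth family of deformations of $M$. Bounds on
higher derivatives come from elliptic regularity. Sharper statements
are proved in \cite[\S 5, \S 7]{J1}, but the following is enough.

\begin{lem}
\label{reg}
There are $R\in(0,1)$, $T\ge1$ and normal vector fields $p$ on
$\Si\times(0,2R)$ and\/ $q$ on $\Si\times(T/2,\infty)$ such that\/
$\Up_i(r\sigma+p)$ parametrizes a punctured neighbourhood of\/ $x_i$ in
$X$, and\/ $r\sigma+q$ parametrizes the complement of a compact set in
$L_i$, with
\begin{equation}
|\nabla^jp|=O(r^{\mu-1-j})\ \text{ as $r\to0$},\qquad
|\nabla^jq|=O(r^{-1-j})\ \text{ as $r\to\infty$}
\label{pq}
\end{equation}
for all\/ $j\ge0$.
\end{lem}

\begin{proof}
Compose $\phi_i$ with the nearest point projection to $C_i$. After
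rescaling, the result is $C^1$ close to the identity on each small
annulus, so it is a diffeomorphism near $r=0$. Reparametrizing by its
inverse gives $p$, and \eqref{pq} for $j=0,1$.

For small $r$ put $\hat p(\sigma,y)=r^{-1}p(\sigma,ry)$ on
$\Si_i\times(\frac12,2)$. Its $C^1$ norm is $O(\varepsilon)$, where
$\varepsilon=r^{\mu-2}\ge r$. Its graph is minimal for the rescaling of
$\Up_i^*(\psi^2g)$, a metric which depends smoothly on $r$ and is a
constant multiple of $g'$ at $r=0$. Since $C_i$ is minimal for $g'$,
the minimal surface system can be written
\[
\nabla^*\nabla\hat p=E_1\cdot\nabla^2\hat p+E_2,
\]
where $E_1,E_2$ are smooth functions of
$(\sigma,y,\hat p,\nabla\hat p,r)$ which vanish when the last three
arguments do. Thus $E_1,E_2$ are $O(\varepsilon)$ in $C^0$. The
interior $L^{2m}$ estimate for $\nabla^*\nabla$ absorbs the $E_1$ term,
and shows that $\hat p$ is $O(\varepsilon)$ in $L^{2m}_2\subset
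C^{1,1/2}$ on a smaller annulus. Then $E_1,E_2$ are $O(\varepsilon)$ in
$C^{0,1/2}$, and by Schauder estimates and induction $\hat p$ is
$O(\varepsilon)$ in every $C^j$ near $y=1$. This is \eqref{pq} for $p$.
The proof for $q$ is the same, with $r$ large, $\varepsilon=r^{-2}$,
and the fixed metric $g'$.
\end{proof}

\subsection{Cohomological invariants and obstructions}
\label{s32}

All cohomology has real coefficients. Let $K$ be the compact set
obtained from $X'$ by removing $\Si\times(0,R)$. Fix a smooth function
$\eta$ on $M$ which is supported in the charts $\Up_i(U)$, is $0$ near
$K$, and is $1$ near each $x_i$. There is an exact sequence
\begin{equation}
H^{k-1}(X')\longrightarrow H^{k-1}(\Si)
\stackrel{\partial}{\longrightarrow}H^k_{\rm cs}(X'),
\qquad \partial[\gamma]=[\d\eta\wedge\gamma].
\label{les}
\end{equation}
As $k\ge2$ we have $H^k_{\rm cs}(X')\cong
H^k(X,\{x_1,\ldots,x_n\})\cong H_k(X)^*$. So a closed $k$-form $\theta$
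on $M$ restricts to a class $[\theta]_X\in H^k_{\rm cs}(X')$. If
$\theta=\d\Theta$ in the charts, then $[\theta]_X$ is represented by
$(\theta-\d(\eta\Theta))\vert_{X'}$.

\begin{dfn}
\label{obs}
Let $\Theta'_k=\frac1k\,r\frac{\partial}{\partial r}\hook\theta'_k$ be
the radial primitive of $\theta'_k$ on $\C^m$. It is closed on $L_i$,
so its restriction to the end of $L_i$ defines a class $I_k(L_i)\in
H^{k-1}(\Si_i)$. Put $c_{2,i}=1$ and $c_{m,i}=\psi(x_i)^m$, and define
the {\it obstruction classes}
\begin{equation}
\cO_k(s,t)=[\theta^s_k]_X+
t^k\,\partial\bigl(c_{k,1}I_k(L_1),\ldots,c_{k,n}I_k(L_n)\bigr)
\in H^k_{\rm cs}(X').
\label{Ok}
\end{equation}
\end{dfn}

Joyce's invariants are $Y(L_i)=-I_2(L_i)$ and $Z(L_i)=I_m(L_i)$, where
$\Si_i$ is oriented as the boundary of $C_i\cap\{r\le1\}$. (These are
the signs used in \cite[Th.~4.6]{J4} and in the proof of
\cite[Prop.~7.7]{J4}.) Let $\varpi=\partial(Y(L_1),\ldots,Y(L_n))$, and
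write $\iota:X\to M$ for the inclusion. Then $\cO_2(s,t)=0$ means that
\begin{equation}
[\omega^s]\cdot\iota_*(\gamma)=t^2\varpi\cdot\gamma
\quad\text{for all $\gamma\in H_2(X)$.}
\label{condY}
\end{equation}

Write $X'_l$ and $\Si_i^j$ for the connected components of $X'$ and
$\Si_i$. A class in $H^m_{\rm cs}(X')$ is determined by its integrals
over the $X'_l$, and the integral of $\d\eta\wedge\gamma$ over
$\Si_i^j\times(0,R)$ is $-[\gamma]\cdot[\Si_i^j]$. So $\cO_m(s,t)=0$
means that
\begin{equation}
[\Im\Omega^s]\cdot[\,\overline{X'_l}\,]=
t^m\sum_{i,j\,:\,\Si_i^j\times(0,R)\subset X'_l}
\psi(x_i)^m\,Z(L_i)\cdot[\Si_i^j]\quad\text{for all $l$.}
\label{condZ}
\end{equation}

When $s=0$ the left hand sides of \eqref{condY} and \eqref{condZ}
vanish. Indeed, if $\theta^0_k=\d\Theta$ in the charts then $\Theta$ is
closed on the ends of $X'$, and $[\theta^0_k]_X=-\partial[\Theta]$. The
periods of $\Theta$ on $\Si\times\{r\}$ tend to zero with $r$, so
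$[\Theta]=0$.

\section{Analysis on the glued manifolds}
\label{s4}

From now on $s$ and $t>0$ are small, and $C$ denotes a constant
independent of $s,t$ and of any radius $r$, which may change from line
to line.

\subsection{Setting up the problem}
\label{s41}

Replacing $L_i$ by $T^{-1}L_i$ and $t$ by $Tt$ changes neither $tL_i$
nor $\cO_k$, and only weakens a condition $|s|\le t^\vartheta$. So we
may assume $T=1$ in Lemma \ref{reg}.

\begin{dfn}
\label{glue}
Let $K_i$ be the compact set obtained from $L_i$ by removing
$\Si_i\times(1,\infty)$. Form the compact $m$-manifold
\[
N=K\cup\bigl(\Si\times[t,R]\bigr)\cup K_1\cup\cdots\cup K_n
\]
by identifying $(\sigma,r)$ in $X'$ with $(\sigma,r/t)$ in $L_i$. We
call $\Si\times[t,R]$ the {\it neck}. Define $\rho:N\to[t,R]$ to be $R$
on $K$, $r$ on the neck, and $t$ on each $K_i$.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and
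$\chi=1$ on $[2,\infty)$. Put $\ell=t^{2/\mu}$, so that
$\ell^{\mu-2}=(t/\ell)^2$. Define $f=f^t:N\to M$ to be the inclusion on
$K$, the map $z\mapsto\Up_i(tz)$ on $K_i$, and
\begin{equation}
f(\sigma,r)=\Up_i\bigl(r\sigma+\chi(r/\ell)\,p(\sigma,r)
+(1-\chi(r/\ell))\,t\,q(\sigma,r/t)\bigr)
\label{f}
\end{equation}
on $\Si_i\times[t,R]$. Thus $f$ parametrizes part of $\Up_i(tL_i)$
where $\rho\le\ell$, and part of $X'$ where $\rho\ge2\ell$. It does not
depend on $s$.

Fix $R_0\in(0,R/2)$ so that $\eta=1$ near $\Si\times(0,2R_0]\subset
X'$, and near $f(\{\rho\le2R_0\})$ for all small $t$. When discussing
smoothness in $t$ we regard $N$ as a fixed manifold. To do this we
identify the intervals $[t,R]$ by a smooth family of diffeomorphisms
which are dilations on $[t,2t]$ and the identity on $[R_0,R]$.
\end{dfn}

The geometry of $f$ is bounded at the scale $\rho$. To see this, take
any sequences $(s,t)\to(0,0)$ and $r\in[t,R]$. After passing to a
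subsequence, one of the following holds.
\begin{itemize}
\item[(a)] $r$ is bounded below. On each compact subset of $X'$, the
map $f$ is eventually the inclusion.
\item[(b)] $r\to0$ and $r/t\to\infty$. By \eqref{pq} and \eqref{f}, in
the coordinates $(\sigma,\rho/r)$ the maps $r^{-1}\Up_i^{-1}\circ f$
converge smoothly on compact sets to the inclusion of
$C_i\setminus\{0\}$.
\item[(c)] $r/t$ is bounded. On each compact subset of $L_i$, the map
$t^{-1}\Up_i^{-1}\circ f$ is eventually the inclusion.
\end{itemize}
In (b) and (c) the correspondingly rescaled $g^s,\omega^s,\Omega^s$
converge smoothly to $g',\omega',\psi(x_i)^m\Omega'$. In every case the
limit is an embedded SL $m$-fold, and the sets
\[
A_r=\{r/2\le\rho\le2r\}\quad\text{and}\quad A'_r=\{r/4\le\rho\le4r\}
\]
stay in a compact part of it.

It follows that for small $s,t$ the map $f$ is an immersion, and the
length $\Psi$ of $f^*\Re\Omega^s$ in the metric $f^*g^s$ lies between
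two positive constants. Orient $N$ by $f^*\Re\Omega^s$, and give it the
metric $h=\Psi^{2/(m-2)}f^*g^s$. All norms, derivatives and Hodge stars
on $N$ will be those of $h$. The conformal factor is chosen so that
\begin{equation}
*\alpha=\alpha^\sharp\hook f^*\Re\Omega^s
\label{star}
\end{equation}
for 1-forms $\alpha$, where $\alpha^\sharp$ is the dual vector field
{\it for the metric} $f^*g^s$.

By (a)--(c) again, $h$ is uniformly equivalent to the cone metric on
the neck, and $\vol(A_r)\le Cr^m$. Moreover, when lengths are divided
by $r$, all derivatives of $h$ and $f$ on $A'_r$ are bounded uniformly
in $r,s,t$. We use the scaled H\"older norms
\[
|\xi|_{j,r}=\sum_{l=0}^jr^l\sup_{A_r}|\nabla^l\xi|
+r^{j+1/2}\,[\nabla^j\xi]_{1/2,A_r}\qquad(j=0,1),
\]
and write $|\xi|'_{j,r}$ for the same norms on $A'_r$. The following
standard estimates therefore hold with uniform constants, by rescaling;
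see \cite[Ch.s 6 \& 8]{GT} and \cite[Ch.~6]{Mor}. Here $S$ is a
connected component of $\Si$.
\begin{itemize}
\item If $4t\le r\le R$ and $u$ is harmonic on $S\times(r/4,r)$, then
the interior gradient estimate and the Harnack inequality give
\begin{gather}
\osc_{S\times\{r/2\}}u\le
Cr^{1-m/2}\nm{\d u}_{L^2(S\times(r/4,r))},
\label{grad}\\
\max\nolimits_{S\times\{r/2\}}u\le
\Lambda\min\nolimits_{S\times\{r/2\}}u\quad\text{if $u\ge0$,}
\label{harn}
\end{gather}
for some fixed $\Lambda>2$.
\item If $\alpha$ is an $L^2$ 1-form on $N$ whose weak derivatives
$\d\alpha$ and $\d{*\alpha}$ lie in $C^{0,1/2}$, then $\alpha\in
C^{1,1/2}$, and the Schauder estimate for $\d+\d^*$ gives
\begin{equation}
|\alpha|_{1,r}\le C\bigl(r|\d\alpha|'_{0,r}+r|\d{*\alpha}|'_{0,r}
+r^{-m/2}\nm{\alpha}_{L^2(A'_r)}\bigr).
\label{sch}
\end{equation}
\end{itemize}

\subsection{Splitting 1-forms into closed and coclosed parts}

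For a connected component $S$ of $\Si$ write $D_r=S\times[t,r]$. Let
$V_r$ be the space of functions in the Sobolev space $L^2_1(D_r)$ which
vanish on $S\times\{r\}$. No condition is imposed on $S\times\{t\}$. We
first study harmonic functions on $D_r$ satisfying the Neumann
condition on $S\times\{t\}$.

\begin{lem}
\label{decay}
There is $\delta\in(0,\frac12)$, independent of\/ $s,t$, with the
following property. If\/ $t<r\le R$, $u\in L^2_1(D_r)$, and\/ $\d u$ is
$L^2$-orthogonal to $\d V_r$, then
\[
\nm{\d u}_{L^2(D_y)}\le C(y/r)^{m/2-1+2\delta}\nm{\d u}_{L^2(D_r)}
\quad\text{for $t\le y\le r$.}
\]
\end{lem}

\begin{proof}
The function $u$ is harmonic, hence smooth, in the interior of $D_r$.
For $t<y<r$ consider $(u-\max_{S\times\{y\}}u)_+$ on $D_y$, extended by
zero. It lies in $V_r$, and pairing its derivative with $\d u$ shows
that it vanishes. The same applies to $-u$. Hence
\[
o(y):=\osc_{D_y}u=\osc_{S\times\{y\}}u.
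\]
If $y\ge4t$, applying \eqref{harn} to $u-\inf_{D_y}u$ now gives
$o(y/2)\le(1-\Lambda^{-1})\,o(y)$. Define $\delta$ by
$4^{-\delta}=1-\Lambda^{-1}$.

Suppose $2t\le y\le r/4$. Iterating this inequality and using
\eqref{grad}, we get
\[
o(2y)\le C(y/r)^{2\delta}o(r/2)\le
C(y/r)^{2\delta}r^{1-m/2}\nm{\d u}_{L^2(D_r)}.
\]
Pairing $\d u$ with the derivative of
$(1-\chi(\rho/y))^2(u-\inf_{D_{2y}}u)\in V_r$ and using Cauchy--Schwarz
gives $\nm{\d u}_{L^2(D_y)}\le Cy^{m/2-1}o(2y)$. This proves the lemma
for such $y$. The case $y>r/4$ is trivial, and if $y<2t$ we may replace
$y$ by $\min(2t,r)$.
\end{proof}

Fix this $\delta$, put $\nu=m/2-1+\delta$, and for $L^2$ 1-forms $\xi$
on $N$ define
\[
\nm{\xi}_\cM=\sup_{t\le r\le R}r^{-\nu}\nm{\xi}_{L^2(\{\rho\le r\})}.
\]
Note that $\{\rho\le R\}$ is all of $N$. The next result is the main
estimate of the paper.

\begin{prop}
\label{split}
There is a linear operator $\Pi$ on $L^2$ $1$-forms on $N$ such that\/
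$\Pi\xi$ is weakly closed, $\xi-\Pi\xi$ is weakly coclosed, and\/
$\nm{\Pi\xi}_\cM\le C\nm{\xi}_\cM$. It depends smoothly on $s,t$.
\end{prop}

\begin{proof}
Suppose $\nm{\xi}_\cM\le1$. Let $B=K\cup(\Si\times[t,R])$, a compact
manifold with boundary. The subspaces onto which we project below are
closed in $L^2$, by the Poincar\'e inequality for each fixed $t$.

\smallskip
\noindent{\it Step 1: projection on $B$.} Let $\d u$ be the orthogonal
projection of $\xi\vert_B$ onto $\d L^2_1(B)$. Then $\nm{\d
u}_{L^2(B)}\le R^\nu$. For each component $S$ of $\Si$ we claim that
\begin{equation}
E(r):=r^{-\nu}\nm{\d u}_{L^2(D_r)}\le C\quad\text{for $t\le r\le R$.}
\label{E}
\end{equation}
Let $\d u_r$ be the projection of $\d u\vert_{D_r}$ onto $\d V_r$.
Elements of $V_r$ extend by zero to elements of $L^2_1(B)$, so $\d u_r$
is also the projection of $\xi\vert_{D_r}$, and has norm at most
$r^\nu$. The remainder $\d(u-u_r)$ has norm at most $\nm{\d
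u}_{L^2(D_r)}$, and Lemma \ref{decay} applies to it. Therefore
\[
E(\lambda r)\le C\lambda^\delta E(r)+\lambda^{-\nu}
\quad\text{if $0<\lambda<1$ and $t\le\lambda r<r\le R$.}
\]
Fix $\lambda$ with $C\lambda^\delta\le\frac12$. For $r\ge\lambda R$ we
have $E(r)\le\lambda^{-\nu}$. So $\sup E\le\frac12\sup
E+\lambda^{-\nu}$, and as $\sup E$ is finite this proves \eqref{E}.

\smallskip
\noindent{\it Step 2: extension to $N$.} For each component $S$ let
$u_S$ be the mean of $u$ over $S\times[t,2t]$ for the cone metric.
Define a 1-form $\zeta$ on $N$ by
\[
\zeta=\begin{cases}
\d u&\text{where $\rho\ge2t$,}\\
\d\bigl(\chi(\rho/t)(u-u_S)\bigr)&\text{on $S\times[t,2t]$,}\\
0&\text{on $K_1,\ldots,K_n$.}
\end{cases}
\]
Locally $\zeta$ is the derivative of an $L^2_1$ function, so it is
closed. The Poincar\'e inequality on $S\times[1,2]$, rescaled, gives
$\nm{u-u_S}_{L^2}\le Ct\nm{\d u}_{L^2}$ on $S\times[t,2t]$. With
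\eqref{E} this shows that $\nm{\zeta}_\cM\le C$.

\smallskip
\noindent{\it Step 3: projection on $N$.} Let $\d u'$ be the orthogonal
projection of $\xi-\zeta$ onto $\d L^2_1(N)$, and put
$\Pi\xi=\zeta+\d u'$. Then $\Pi\xi$ is closed and $\xi-\Pi\xi$ is
coclosed.

Let $\xi'$ equal $\xi-\d u$ on $B$, and $0$ elsewhere. By the
definition of $u$, it is orthogonal to $\d L^2_1(N)$. So $\d u'$ is
also the projection of $\xi-\zeta-\xi'$. This form equals $\xi$ on the
$K_i$, equals $\d u-\zeta$ on $\Si\times[t,2t]$, and vanishes
elsewhere, so its $L^2$ norm is at most $Ct^\nu$. Hence $\nm{\d
u'}_{L^2(N)}\le Ct^\nu\le Cr^\nu$ for all $r\ge t$. Thus $\nm{\d
u'}_\cM\le C$, as required.

\smallskip
Finally, with $N$ regarded as fixed, the subspaces $\d L^2_1(B)$ and
$\d L^2_1(N)$ and the map $\d u\mapsto\zeta$ are independent of $s,t$.
Only the inner products vary, and they do so smoothly. Hence so do the
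two projections, and $\Pi$.
\end{proof}

The form $\Pi\xi$ need not be exact, as the constants $u_S$ are
unrelated. This freedom matters: $u$ may take values differing by
$O(1)$ at two ends of the same $L_i$, and an exact extension of $\d u$
would then have size $t^{-1}$ on $K_i$, rather than $t^{\delta-1}$.

\subsection{Solving the linear equations}

\begin{dfn}
Put $w(r)=(t/r)^{2-\delta}$, so that $w\le1$ on $[t,R]$. Let $\cX$ be
the Banach space of $C^{1,1/2}$ 1-forms on $N$. Let $\cY^j$ be the
Banach space of $L^\infty$ $j$-forms $a$ on $N$ whose weak derivative
$\d a$ lies in $C^{0,1/2}$. Their norms are
\[
\nm{\alpha}_\cX=\sup_{t\le r\le R}\frac{|\alpha|_{1,r}}{r\,w(r)},
\qquad
\nm{a}_\cY=\sup_{t\le r\le R}
\frac{\nm{a}_{L^\infty(A_r)}+r|\d a|_{0,r}}{r\,w(r)}.
\]
\end{dfn}

\begin{prop}
\label{lin}
There is a linear map $P:\cY^1\oplus\cY^{m-1}\to\cX$ of norm at most\/
$C$, depending smoothly on $s,t$, such that\/ $\alpha=P(a,b)$ satisfies
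$\d\alpha=\d a$ and\/ $\d{*\alpha}=\d b$.
\end{prop}

\begin{proof}
Put $\xi=*^{-1}b-a$ and $\alpha=a+\Pi\xi$. Then
$*\alpha=b-*(\xi-\Pi\xi)$, so both equations hold. If
$\nm{a}_\cY,\nm{b}_\cY\le1$ then $|a|,|\xi|\le
Ct^{2-\delta}\rho^{\delta-1}$. Integrating gives
$\nm{a}_\cM,\nm{\xi}_\cM\le Ct^{2-\delta}$, so $\nm{\alpha}_\cM\le
Ct^{2-\delta}$ by Proposition \ref{split}. Thus
$r^{-m/2}\nm{\alpha}_{L^2(A'_r)}\le Cr\,w(r)$, and \eqref{sch} gives
$\nm{\alpha}_\cX\le C$.

For smoothness, define $\cD:\cX\to L^2\oplus C^{0,1/2}\oplus C^{0,1/2}$
by $\cD\alpha=(\alpha,\d\alpha,\d{*\alpha})$. Both $\cD$ and $\cD
P:(a,b)\mapsto(a+\Pi\xi,\d a,\d b)$ are smooth in $s,t$, and $\cD$ is
locally uniformly bounded below by \eqref{sch}. Applying $\cD$ to
difference quotients shows that $P$ is differentiable in $s,t$, with
derivative determined by $\cD\dot P=(\cD P)\dot{\ }-\dot\cD P$. By
induction $P$ is smooth.
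\end{proof}

\section{Desingularizing in families}
\label{s5}

Define
\[
\kappa=\delta(1-2/\mu)\in(0,1)\quad\text{and}\quad
\vartheta=2-\delta+\kappa\in(1,2).
\]
Throughout this section we assume $|s|<2t^\vartheta$. The exponents are
chosen so that
\begin{equation}
(t/\ell)^2=t^\kappa w(\ell),\quad\text{and}\quad
t^\vartheta\le t^\kappa w(r)\ \text{ for $t\le r\le R$.}
\label{exps}
\end{equation}

\subsection{Estimating $\omega^s$ and $\Im\Omega^s$ on $N$}

\begin{prop}
\label{err}
For $k=2,m$ we can write $f^*\theta^s_k=\d a_k+e_k$, where
$a_k\in\cY^{k-1}$ satisfies $\nm{a_k}_\cY\le Ct^\kappa$, and\/ $e_k$ is
a smooth $k$-form which vanishes if\/ $\cO_k(s,t)=0$. Both depend
smoothly on $s,t$.
\end{prop}

\begin{proof}
Write $\theta=\theta^s_k$, and let $\Theta$ be its radial primitive in
the charts $\Up_i$. By Taylor's theorem, on a slightly smaller ball
than $U$ we have
\begin{equation}
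\Up_i^*\theta-c_{k,i}\theta'_k=O(|z|+|s|),\qquad
\Up_i^*\Theta-c_{k,i}\Theta'_k=O\bigl(|z|(|z|+|s|)\bigr).
\label{taylor}
\end{equation}

\noindent{\it Step 1: the size of $f^*\theta$.} If $r\ge4\ell$ then
$f^*\theta=(\theta^s_k-\theta^0_k)\vert_{X'}$ on $A_r$, so
$|f^*\theta|_{0,r}\le C|s|$. If $r\le4\ell$ we compare with $tL_i$, on
which $\theta'_k$ vanishes. The difference between $\Up_i^{-1}\circ f$
and the parametrization of $tL_i$ is zero where $\rho\le\ell$. Where
$\ell\le\rho\le8\ell$, its $j^{\rm th}$ derivative is
$O(\ell^{1-j}(t/\ell)^2)$, by \eqref{pq}, \eqref{f} and
$\ell^{\mu-2}=(t/\ell)^2$. The first difference in \eqref{taylor} has
bounded derivatives, so
\[
|f^*\theta|_{0,r}\le C\bigl((t/\ell)^2+r+|s|\bigr)
\le C\bigl((t/\ell)^2+|s|\bigr),
\]
using $\ell\le\ell^{\mu-2}$. By \eqref{exps}, in both cases
\begin{equation}
|f^*\theta|_{0,r}\le Ct^\kappa w(r).
\label{size}
\end{equation}

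\noindent{\it Step 2: a primitive away from $K$.} On $K_i$ define
\begin{equation}
b=f^*\Theta-c_{k,i}\,t^k\,\Theta'_k\vert_{K_i}.
\label{b}
\end{equation}
Then $\d b=f^*\theta$, and $|b|\le Ct(t+|s|)\le Ct^{1+\kappa}$ by
\eqref{taylor}. Let $b_t$ be the pull-back of $b$ to $\Si\times\{t\}$.
Extend $b$ over the neck as the form with no $\d r$ component whose
pull-back to $\Si\times\{r\}$ is
\[
b_r=b_t+\int_t^r\bigl({\textstyle\frac{\partial}{\partial r}}\hook
f^*\theta\bigr)\big\vert_{\Si\times\{y\}}\,\d y.
\]
As $f^*\theta$ is closed, $\d b=f^*\theta$ on the neck. This also holds
weakly across $\Si\times\{t\}$, by Stokes' theorem, since the
pull-backs of $b$ from the two sides agree. A fixed $(k-1)$-form on
$\Si$ has length proportional to $r^{1-k}$ in the cone metric. So
\eqref{size} gives
\begin{equation}
|b|\le Cr^{1-k}t^\kappa\Bigl(t^k+\int_t^ry^{k-1}w(y)\,\d y\Bigr)
\le Ct^\kappa\,r\,w(r)
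\label{bsize}
\end{equation}
on $\Si\times\{r\}$, because $y^kw(y)=t^{2-\delta}y^{k-2+\delta}$ is a
positive power of $y$.

\smallskip
\noindent{\it Step 3: the obstruction.} Write $\eta$ also for
$\eta\circ f$, and put $\beta=f^*\theta-\d(\eta b)$. This is a smooth
closed form supported in $\{\rho\ge2R_0\}$, which we regard as a subset
of $X'$. By \eqref{size} and \eqref{bsize} we have $|\beta|\le
Ct^\vartheta$. Also
\[
\beta=\bigl(\theta-\d(\eta\Theta)\bigr)\big\vert_{X'}
+\d\eta\wedge(f^*\Theta-b).
\]
The form $f^*\Theta-b$ is closed on the neck, and by \eqref{b} its
class on $\Si_i\times\{t\}$ is $c_{k,i}t^kI_k(L_i)$. Comparing with
\eqref{les} and \eqref{Ok} shows that $[\beta]=\cO_k(s,t)$ in $H^k_{\rm
cs}(X')$.

\smallskip
\noindent{\it Step 4: a global primitive.} The set $W=\{\rho\ge R_0\}$
is a fixed compact manifold with boundary, and $H^k_{\rm
cs}(W^\circ)\cong H^k_{\rm cs}(X')$. Fix closed forms compactly
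supported in $W^\circ$ representing a basis of this space, and let
$e_k$ be their linear combination representing $\cO_k(s,t)$. By
Poincar\'e duality its coefficients are integrals of $\beta$ against
fixed forms, so $\nm{e_k}_{C^1}\le Ct^\vartheta$.

Give the double of $W$ a fixed metric invariant under the reflection,
and extend $\beta-e_k$ to an odd form on the double. This form is
exact, as $\beta-e_k$ has a primitive compactly supported in $W^\circ$.
If $G$ is the Green operator of Hodge theory then $b'=\d^*G(\beta-e_k)$
is an odd primitive, and $|b'|\le Ct^\vartheta$ since $\d^*G$ maps
$L^{2m}$ boundedly to $L^{2m}_1\subset C^0$. Being odd, $b'$ pulls back
to zero on $\partial W$. So if we extend $b'\vert_W$ by zero to $N$,
then $\d b'=\beta-e_k$ weakly on $N$.

Put $a_k=\eta b+b'$. Then $\d a_k=f^*\theta-e_k$, and
$\nm{a_k}_\cY\le Ct^\kappa$ by \eqref{exps}, \eqref{size} and
\eqref{bsize}. Every step is smooth in $s,t$, and the hypersurfaces
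$\partial K_i$ and $\partial W$ across which $a_k$ may jump are fixed
in $N$. So $a_k\in\cY^{k-1}$ and $e_k$ are smooth in $s,t$.
\end{proof}

\subsection{The nonlinear terms}

For $\alpha\in\cX$ define a vector field along $f$ by
$v_\alpha=-J^s\,\d f(\alpha^\sharp)$, and define $f_\alpha:N\to M$ by
$f_\alpha(x)=\exp_{f(x)}v_\alpha(x)$, using the exponential map of $g$.

\begin{prop}
\label{quad}
There are maps $Q_k:\cX\to\cY^{k-1}$, smooth in $\alpha,s,t$, with
$Q_k(0)=0$ and
\begin{equation}
\begin{split}
f_\alpha^*\omega^s&=f^*\omega^s+\d\alpha+\d Q_2(\alpha),\\
f_\alpha^*\Im\Omega^s&=f^*\Im\Omega^s-\d{*\alpha}+\d Q_m(\alpha).
\end{split}
\label{expand}
\end{equation}
If\/ $\nm{\alpha}_\cX,\nm{\alpha'}_\cX\le1$ then
\begin{equation}
\nm{Q_k(\alpha)-Q_k(\alpha')}_\cY\le
C\bigl(\nm{\alpha}_\cX+\nm{\alpha'}_\cX\bigr)\nm{\alpha-\alpha'}_\cX.
\label{Q}
\end{equation}
\end{prop}

\begin{proof}
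Since $\omega^s=g^s(J^s\cdot,\cdot)$ and $\Omega^s$ has type $(m,0)$,
equation \eqref{star} gives
\[
f^*(v_\alpha\hook\omega^s)=\alpha,\qquad
f^*(v_\alpha\hook\Im\Omega^s)=-\alpha^\sharp\hook f^*\Re\Omega^s
=-{*\alpha}.
\]
These identities do not require $f$ to be Lagrangian. Write
$\theta=\theta^s_k$, define $F:[0,1]\times N\to M$ by
$F(\tau,x)=f_{\tau\alpha}(x)$, and put
\[
Q_k(\alpha)=\int_0^1\bigl({\textstyle\frac{\partial}{\partial\tau}}
\hook F^*\theta\bigr)\,\d\tau-f^*(v_\alpha\hook\theta).
\]
The homotopy formula says that
\begin{equation}
\d Q_k(\alpha)=f_\alpha^*\theta-f^*\theta-\d f^*(v_\alpha\hook\theta).
\label{dQ}
\end{equation}
This holds for smooth $\alpha$, and weakly for $C^1$ forms $\alpha$ by
approximation. It proves \eqref{expand}.

At each $x\in N$, the value of $Q_k(\alpha)$ is a smooth function of
$s,t,x,\alpha(x)$ and $\nabla\alpha(x)$. By \eqref{dQ} the same is true
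of $\d Q_k(\alpha)$, so no derivative is lost, and $Q_k$ is a smooth
map into $\cY^{k-1}$. Both functions vanish to second order at
$(\alpha(x),\nabla\alpha(x))=0$, because
$Q_k(\varepsilon\alpha)=O(\varepsilon^2)$ in $C^1$ for each smooth
$\alpha$.

Now work on $A_r$. Multiply the metrics and $\alpha$ by $r^{-2}$, and
$\theta$ by $r^{-k}$. This leaves $f_\alpha$ unchanged, and multiplies
$Q_k$ by $r^{-k}$. By \S\ref{s41} the two functions above then have
uniformly bounded derivatives on the unit ball in
$(\alpha(x),\nabla\alpha(x))$. Apply Taylor's theorem and the product
rule for H\"older norms, and scale back. If
$|\alpha|_{1,r},|\alpha'|_{1,r}\le r$, we find that
$\xi=Q_k(\alpha)-Q_k(\alpha')$ satisfies
\[
\nm{\xi}_{L^\infty(A_r)}+r|\d\xi|_{0,r}\le
Cr^{-1}\bigl(|\alpha|_{1,r}+|\alpha'|_{1,r}\bigr)|\alpha-\alpha'|_{1,r}.
\]
Since $w^2\le w\le1$, this implies \eqref{Q}.
\end{proof}

\subsection{The main result}

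We can now assemble the pieces.

\begin{thm}
\label{main}
Let\/ $X$ be a compact SL\/ $m$-fold in an almost Calabi--Yau $m$-fold
$(M,J,\omega,\Omega)$, $m>2$, with conical singularities
$x_1,\ldots,x_n$ and cones $C_1,\ldots,C_n$. For each $i$ let\/ $L_i$
be an Asymptotically Conical SL\/ $m$-fold with cone $C_i$ and rate
$\lambda_i\le0$. Let\/ $(M,J^s,\omega^s,\Omega^s)$, $s\in\F$, be a
smooth family of deformations, and let\/ $\G$ be the set of\/
$(s,t)\in\F\times(0,1)$ satisfying \eqref{condY} and \eqref{condZ}.

Then there are $\epsilon\in(0,1)$, $\vartheta\in(1,2)$, $\kappa,C>0$
and a smooth family of embeddings $\tilde f^{s,t}:N\to M$, defined for
all\/ $0<t\le\epsilon$ and\/ $|s|\le t^\vartheta$, whose images $\tilde
N^{s,t}$ have the following properties.
\begin{itemize}
\item[{\rm(i)}] If\/ $(s,t)\in\G$ then $\tilde N^{s,t}$ is a compact,
nonsingular SL\/ $m$-fold in $(M,J^s,\omega^s,\Omega^s)$.
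\item[{\rm(ii)}] $\tilde N^{s,t}$ is obtained by gluing $tL_i$ into $X$
at\/ $x_i$. Precisely, $\tilde f^{s,t}=\exp_{f^t}v$, where $f^t$ is as
in Definition \ref{glue} and\/ $\rho^{-1}|v|+|\nabla v|\le Ct^\kappa$.
In particular, as $s,t\to0$ the maps $\tilde f^{s,t}$ and\/
$t^{-1}\Up_i^{-1}\circ\tilde f^{s,t}$ converge in $C^1$ on compact sets
to the inclusions of\/ $X'$ and\/ $L_i$ respectively.
\item[{\rm(iii)}] $\tilde N^{s,t}\to X$ as currents when $s,t\to0$.
\end{itemize}
\end{thm}

\begin{proof}
For small $t$ and $|s|<2t^\vartheta$ define $\Phi:\cX\to\cX$ by
\[
\Phi(\alpha)=P\bigl(-a_2-Q_2(\alpha),\ a_m+Q_m(\alpha)\bigr).
\]
By Propositions \ref{lin}, \ref{err} and \ref{quad} there is $C_*\ge1$,
independent of $s,t$, such that on the unit ball of $\cX$ we have
\[
\nm{\Phi(0)}_\cX\le C_*t^\kappa,\qquad
\nm{\Phi(\alpha)-\Phi(\alpha')}_\cX\le
C_*\bigl(\nm{\alpha}_\cX+\nm{\alpha'}_\cX\bigr)\nm{\alpha-\alpha'}_\cX.
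\]
If $8C_*^2t^\kappa<1$ then $\Phi$ maps the closed ball of radius
$1/(4C_*)$ to itself, with Lipschitz constant $\frac12$. So it has a
unique fixed point $\alpha$ there, and $\nm{\alpha}_\cX\le2C_*t^\kappa$.
Put $\tilde f^{s,t}=f_\alpha$. Then (ii) holds, and in particular
$f_\alpha$ is an immersion for small $t$. By \eqref{expand} and
Proposition \ref{err},
\begin{equation}
f_\alpha^*\omega^s=e_2\quad\text{and}\quad f_\alpha^*\Im\Omega^s=e_m.
\label{solved}
\end{equation}
For $(s,t)\in\G$ both right hand sides vanish. So (i) will follow once
we know that $f_\alpha$ is smooth and injective.

The map $\Phi$ is smooth in $\alpha,s,t$, and its derivative in
$\alpha$ at the fixed point has norm at most $\frac12$. By the Implicit
Function Theorem, $\alpha$ is a smooth function of $s,t$ with values in
$C^{1,1/2}$. Now \eqref{solved} is a first order system for $\alpha$
with smooth coefficients. The symbol of its linearization at $\alpha$
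is close to that of $(\d,-\d*)$, and so is injective. Difference
quotients and Schauder estimates then show in the usual way that
$\alpha$ is smooth on $N$. Differentiating \eqref{solved} in $s,t$
gives the same for each $(s,t)$-derivative of $\alpha$, with bounds
locally uniform in $s,t$. Hence $\tilde f^{s,t}(x)$ is smooth in
$(s,t,x)$.

Suppose that injectivity fails along a sequence $(s,t)\to(0,0)$, so
that $f_\alpha(x)=f_\alpha(x')$ with $x\ne x'$. By (ii) the function
$\rho$ is uniformly comparable to $t$ plus the distance from $f_\alpha$
to $\{x_1,\ldots,x_n\}$. So $\rho(x)/\rho(x')$ is bounded above and
below. Take $r=\rho(x)$, and pass to one of the cases (a)--(c) of
\S\ref{s41}. Then $x,x'$ stay in a compact subset of $X'$, of one
$C_i\setminus\{0\}$, or of one $L_i$. Near this subset the rescaled
maps $f_\alpha$ converge in $C^1$ to an embedding, by (ii). So they are
eventually injective on it, a contradiction. Thus $\tilde f^{s,t}$ is
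an embedding for $t\le\epsilon$, if $\epsilon$ is small.

Finally, fix $r\in(0,R)$. On $\{\rho\ge r\}$ the maps $\tilde f^{s,t}$
converge in $C^1$ to the inclusion, with the correct orientation. The
remaining parts of $\tilde N^{s,t}$ and of $X$ have volume at most
$Cr^m$. Letting $s,t\to0$ and then $r\to0$ proves (iii).
\end{proof}

The set $\G$ need not be a manifold, and this is why we constructed a
smooth family over all $|s|\le t^\vartheta$. The main results of
\cite{J4} are the following cases of Theorem \ref{main}.
\begin{itemize}
\item In \cite[Th.~8.9]{J4} both sides of \eqref{condZ} are assumed to
vanish for all $s,t$, and $\G$ is defined by \eqref{condY}. The
conclusion is ours, on a range $|s|\le t^\vartheta$ with some
$\vartheta\in(0,2)$.
\item In \cite[Th.~7.14]{J4} the rates $\lambda_i$ are negative. The
periods of $\Theta'_2$ on $\varphi_i(\Si_i\times\{r\})$ are then
$O(r^{\lambda_i})$, so $Y(L_i)=0$ and $\varpi=0$. The left hand side of
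\eqref{condY} is assumed to vanish, and $\G$ is defined by
\eqref{condZ}. There $|s|$ is bounded by a power of $t$ higher than
$t^2$, which is a smaller range than ours.
\item In \cite[Th.~6.12]{J4} we have $\F=\{0\}$. By \S\ref{s32},
equation \eqref{condY} says that $\varpi=0$, which by \eqref{les} means
that $(Y(L_1),\ldots,Y(L_n))$ comes from $H^1(X')$. Equation
\eqref{condZ} says that its right hand side is zero. These are the
hypotheses of that theorem.
\end{itemize}
The results \cite[Th.s 6.13, 7.15 \& 8.10]{J4} are the special cases of
these in which $X'$ is connected. We have not needed to assume that
$m<6$, or that $N$ is connected.

\end{document}
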